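\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ulx}{\boldsymbol{x}}
\newcommand{\fl}{\mathscr{Z}}
\newcommand{\px}{\kk\langle\ulx\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Singularit\"atstellensatz]{A short proof of the Singularit\"atstellensatz for matrix pencils}
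\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 15A22; Secondary 16N20, 16N40}
\keywords{Linear pencil, free locus, companion matrix, radical.}

\begin{abstract}
The free locus of a monic linear pencil consists of the matrix tuples, of all sizes, at which the pencil is singular. Klep and Vol\v{c}i\v{c} proved that inclusions of free loci correspond to homomorphisms between the coefficient algebras modulo their radicals, and that a minimal pencil with a semisimple coefficient algebra is determined up to conjugation by its free locus. This article proves the first statement with nothing beyond a companion matrix, a chain of invariant subspaces and the Cayley--Hamilton theorem. The second then follows from Wedderburn's theorem. No generic matrices, trace identities or invariant theory are involved, and the ground field is arbitrary. The argument also shows that for pencils of sizes $d$ and $e$, inclusion of free loci is decided by matrices of size $d+e^2$.
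\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$. A tuple $A=(A_1,\dots,A_g)\in M_d(\kk)^g$ determines the {\bf monic linear pencil} $L_A=I-\sum_iA_ix_i$ of size $d$. Its value at $X\in M_n(\kk)^g$ is
$$L_A(X)=I\otimes I-\sum_{i=1}^gA_i\otimes X_i,$$
and its {\bf free locus} is
$$\fl(L_A)=\bigcup_{n\in\N}\fl_n(L_A),\qquad \fl_n(L_A)=\{X\in M_n(\kk)^g\colon \det L_A(X)=0\}.$$

Free loci were introduced by Klep and Vol\v{c}i\v{c} \cite{KV} to describe domains of noncommutative rational functions. They have since been applied to factorization in free algebras \cite{HKV1,HKV2} and to noncommutative convexity \cite{Vol}. The basic theorem about them is the Singularit\"atstellensatz \cite[Theorems 3.6 and 3.11]{KV}, which says how much of $A$ can be read off from $\fl(L_A)$. The purpose of this paper is to give it an elementary proof.

\subsection{Main results}

Let $\cA$ and $\cB$ be the (not necessarily unital) algebras generated by the coefficients of $L_A$ and $L_B$. A monic pencil is {\bf minimal} if no smaller monic pencil has the same free locus. In characteristic $0$ the next statement is the main theorem of \cite{KV}.

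\begin{thmA}[Singularit\"atstellensatz]\label{t:A}
Let $L_A$ and $L_B$ be monic pencils over an arbitrary field. The inclusion $\fl(L_A)\subseteq\fl(L_B)$ holds if and only if $B_i\mapsto A_i$ induces a homomorphism $\cB/\rad\cB\to\cA/\rad\cA$.

If both pencils are minimal and both algebras are semisimple, then $\fl(L_A)=\fl(L_B)$ holds if and only if some invertible matrix $P$ satisfies $B_i=PA_iP^{-1}$ for all $i$.
\end{thmA}

The two parts are Theorems \ref{t:main} and \ref{t:unique} below. The idea is as follows. For every noncommutative polynomial $f$ without constant term there is a single point $X$ such that, for all $A$,
$$X\in\fl(L_A)\quad\iff\quad 1\text{ is an eigenvalue of }f(A).$$
Hence if $\fl(L_A)\subseteq\fl(L_B)$, then the matrices $f(A)$ with $f(B)\in\rad\cB$ form an ideal in which the eigenvalue $1$ never occurs. Such an ideal is nilpotent.

Because the point $X$ is explicit, the exponential size bound of \cite[Remark 3.7]{KV} can be replaced by a quadratic one that does not depend on $g$.

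\begin{thmA}\label{t:B}
Let $L_A$ and $L_B$ have sizes $d$ and $e$, and let $n=d+e^2$. If $\fl_n(L_A)\subseteq\fl_n(L_B)$, then $\fl(L_A)\subseteq\fl(L_B)$.
\end{thmA}

A slightly sharper version is Theorem \ref{t:bound}.

\subsection{Earlier work}

The difficulty in Theorem \ref{t:A} lies in producing the homomorphism, and we know of two earlier ways to do so. The original proof first shows that an inclusion of free loci persists when $f(A)$ and $f(B)$ are adjoined as coefficients of a new variable \cite[Lemma 3.1 and Corollary 3.2]{KV}. It then recognizes elements of the radical as the coefficients that do not affect the determinant \cite[Proposition 3.3]{KV}. That step uses power series in generic matrices, the theory of trace identities \cite{Pro}, a bound on lengths of matrix algebras, and Burnside's theorem. A further specialization argument leads from zero sets to determinants. The second way is described in the appendix by Procesi and \v{S}penko to the arXiv version of \cite{KV}. It combines the fundamental theorems on matrix invariants with the irreducibility theorem for determinants of pencils from \cite{HKV1}. The generalization to matrix polynomials in \cite{HKV2} also builds on that irreducibility theorem. All these arguments are carried out in characteristic $0$.

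Our two lemmas are classical in substance. Lemma \ref{l:comp} is a closed form of Higman's linearization \cite{Hig}, \cite[Section 5.8]{Coh}, written with the word-indexed matrices of automata theory \cite{BR}. The existence of such a point is also a special case of \cite[Lemma 3.1]{KV}, and this case is applied there to Kippenhahn's conjecture. Lemma \ref{l:nil} is the matrix case of the description of the radical by quasi-regularity, due to Perlis \cite{Per} and Jacobson \cite{Jac}. Our contribution is the observation that these two facts already yield the homomorphism, so that the new variable and all the analysis of determinants can be dropped. The converse implication and the statement on minimal pencils are proved by shortened versions of the arguments in \cite{KV}.

There are close relatives in operator theory. Haagerup and Thorbj\o rnsen \cite[Section 2]{HT} use linearization to turn inclusions of spectra of self-adjoint pencils into $*$-homomorphisms of $C^*$-algebras, and our argument can be seen as an algebraic counterpart of theirs. Christensen \cite{Chr} characterizes homomorphisms modulo the radical, among linear maps into complex matrices, by their ampliations preserving invertibility. For complex tuples that are closed under adjoints, separating points of size linear in $g$ and $d$ are constructed by means of positivity in \cite[Lemma 4.3]{DKMV}. None of the results cited in this subsection is assumed in our proofs.

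\subsection{Reader's guide}

Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the whole proof of Theorem \ref{t:A}. The size bound, which is not needed for that proof, is derived in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Words and polynomials}

Let $\px$ be the free algebra on $\ulx=\{x_1,\dots,x_g\}$, and let $\px_+$ be the ideal of polynomials without constant term. The empty word is written as $1$. A set of words $W$ is {\bf suffix-closed} if $1\in W$ and if $x_iw\in W$ implies $w\in W$. Every $f\in\px_+$ has the form
\begin{equation}\label{e:f}
f=\sum_{i=1}^g\sum_{w\in W}\alpha_{iw}\,x_iw,\qquad \alpha_{iw}\in\kk,
\end{equation}
for a finite suffix-closed set $W$. For instance, one can take all words up to a sufficiently large length.

\subsection{Coefficient algebras}\label{ss:alg}

From now on $A\in M_d(\kk)^g$ and $B\in M_e(\kk)^g$. Algebras and homomorphisms need not be unital. Thus $\cA=\{f(A)\colon f\in\px_+\}$, and likewise for $\cB$. The {\bf radical} of a finite-dimensional algebra is its largest nilpotent ideal, and the algebra is {\bf semisimple} if its radical is zero.

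The polynomials $f\in\px_+$ with $f(B)\in\rad\cB$ form an ideal of $\px_+$, so
\begin{equation}\label{e:N}
\cN_{A,B}=\{f(A)\colon f\in\px_+,\ f(B)\in\rad\cB\}
\end{equation}
is an ideal of $\cA$. Both $\cA/\rad\cA$ and $\cB/\rad\cB$ are quotients of $\px_+$. Therefore $B_i\mapsto A_i$ induces a homomorphism $\cB/\rad\cB\to\cA/\rad\cA$ exactly when $\cN_{A,B}\subseteq\rad\cA$, that is, \emph{exactly when $\cN_{A,B}$ is nilpotent}.

In Subsection \ref{ss:min} and Section \ref{sec4} we use Wedderburn's theorem in the following form; see \cite[Chapters 2 and 3]{Bre}. A nonzero finite-dimensional semisimple algebra has an identity $\one$ and is a direct product of $s$ simple algebras for some $s\in\N$. Up to isomorphism it has exactly $s$ simple unital modules $S_1,\dots,S_s$, where the $j$th factor annihilates $S_k$ for $k\ne j$. Every unital module is a direct sum of copies of these.

\section{Comparing free loci}\label{sec3}

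In this section we prove Theorem \ref{t:A}, starting with two lemmas about the eigenvalue $1$.

\subsection{Companion tuples}

For $g=1$ the following construction is a companion matrix.

\begin{lem}\label{l:comp}
Let $f$ and $W$ be as in \eqref{e:f}. There is $X\in M_{|W|}(\kk)^g$ such that for every matrix tuple $A$, of any size,
$$X\in\fl(L_A)\quad\iff\quad 1\text{ is an eigenvalue of }f(A).$$
\end{lem}

\begin{proof}
On the space with basis $\{\ee_w\colon w\in W\}$ define
$$X_i\ee_w=\ee_{x_iw}+\alpha_{iw}\ee_1,$$
where $\ee_{x_iw}$ is read as $0$ if $x_iw\notin W$. Comparing coefficients of the basis vectors shows that $\sum_w u_w\otimes\ee_w$ lies in $\ker L_A(X)$ if and only if
$$u_{x_iw}=A_iu_w\quad\text{for all }x_iw\in W,\qquad\text{and}\qquad u_1=\sum_{i,w}\alpha_{iw}A_iu_w.$$
As $W$ is suffix-closed, the first group of equations says that $u_w=w(A)u_1$ for all $w\in W$. The last equation then reads $u_1=f(A)u_1$. Hence $\ker L_A(X)\cong\ker(I-f(A))$.
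\end{proof}

We call $X$ a {\bf companion tuple} of $f$.

\subsection{Algebras without the eigenvalue one}

\begin{lem}\label{l:nil}
If no element of a subalgebra $\cN\subseteq M_d(\kk)$ has the eigenvalue $1$, then $\cN$ is nilpotent.
\end{lem}

\begin{proof}
Let $0=V_0\subsetneq\cdots\subsetneq V_r=\kk^d$ be a maximal chain of $\cN$-invariant subspaces. Suppose $\cN v\not\subseteq V_{j-1}$ for some $v\in V_j$; in particular $v\notin V_{j-1}$. The subspace $\cN v+V_{j-1}$ is invariant, so it equals $V_j$ by maximality. Thus $Nv\equiv v$ modulo $V_{j-1}$ for some $N\in\cN$. Then $N$ has the eigenvalue $1$ on $V_j/V_{j-1}$, and hence on $\kk^d$, which is a contradiction. So $\cN V_j\subseteq V_{j-1}$ for all $j$, and $\cN^r=0$.
\end{proof}

\subsection{The inclusion criterion}

\begin{thm}\label{t:main}
The inclusion $\fl(L_A)\subseteq\fl(L_B)$ holds if and only if $B_i\mapsto A_i$ induces a homomorphism of $\kk$-algebras $\cB/\rad\cB\to\cA/\rad\cA$.
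\end{thm}

\begin{proof}
By Subsection \ref{ss:alg}, the second condition means that the ideal $\cN_{A,B}$ in \eqref{e:N} is nilpotent.

($\Rightarrow$) Let $f\in\px_+$ satisfy $f(B)\in\rad\cB$, and let $X$ be a companion tuple of $f$. Since $f(B)$ is nilpotent, Lemma \ref{l:comp} gives $X\notin\fl(L_B)$. Hence $X\notin\fl(L_A)$, and by the same lemma $1$ is not an eigenvalue of $f(A)$. So $\cN_{A,B}$ is nilpotent by Lemma \ref{l:nil}.

($\Leftarrow$) Let $X\in M_n(\kk)^g\setminus\fl(L_B)$ and put $T=\sum_iX_ix_i\in M_n(\px_+)$. Entrywise evaluation gives $T(A)=\sum_iX_i\otimes A_i$, so $I-T(A)$ is similar to $L_A(X)$, and likewise for $B$. The polynomial $q(t)=t\det(tI-T(B))$ satisfies
$$q(0)=0,\qquad q(1)\neq0,\qquad q(T(B))=0,$$
the last by the Cayley--Hamilton theorem. Thus the entries of $q(T)$ lie in $\px_+$ and vanish at $B$. Consequently $q(T(A))$ belongs to $M_n(\cN_{A,B})$ and is nilpotent. Since $q(1)\ne0$, the matrix $T(A)$ cannot have the eigenvalue $1$. That is, $X\notin\fl(L_A)$.
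\end{proof}

\subsection{Minimal pencils}\label{ss:min}

\begin{thm}\label{t:unique}
Suppose that $L_A,L_B$ are minimal and $\cA,\cB$ are semisimple. Then $\fl(L_A)=\fl(L_B)$ holds if and only if $d=e$ and some $P\in\GL_d(\kk)$ satisfies $B_i=PA_iP^{-1}$ for all $i$.
\end{thm}

\begin{proof}
Conjugation does not change the free locus. Conversely, let $\fl(L_A)=\fl(L_B)$. Minimality gives $d=e$. Theorem \ref{t:main}, applied in both directions, gives an isomorphism $\phi\colon\cA\to\cB$ with $\phi(A_i)=B_i$. If $\cA=0$, take $P=I$.

Otherwise let $\one$ be the identity of $\cA$, and let $S_1,\dots,S_s$ be its simple modules. In the decomposition $\kk^d=\ker\one\oplus\im\one$, the first summand is annihilated by $\cA$ and the second is a direct sum of copies of the $S_j$. Every $S_j$ occurs, because the $j$th simple factor of $\cA\subseteq M_d(\kk)$ does not annihilate $\kk^d$. The pencil $L_A$ splits accordingly, and the free locus of a direct sum is the union of the free loci of the summands. Deleting $\ker\one$ or a repeated copy of some $S_j$ therefore preserves the free locus. By minimality,
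$$\kk^d\cong S_1\oplus\cdots\oplus S_s.$$
The same argument applies to $L_B$, with $\cA$ acting on $\kk^d$ through $\phi$. So the two $\cA$-module structures on $\kk^d$ are isomorphic. An isomorphism from the first to the second is a matrix $P\in\GL_d(\kk)$ with $PA_i=B_iP$ for all $i$.
\end{proof}

This completes the proof of Theorem \ref{t:A}.

\section{Size bounds}\label{sec4}

When an inclusion of free loci fails, the proof of Theorem \ref{t:main} shows that it fails at a companion tuple. We now make this tuple small by choosing $W$ economically. The device is the usual choice of a basis indexed by a suffix-closed set of words, as in the minimization of weighted automata \cite{BR}.

\begin{thm}\label{t:bound}
Let $n\ge d+\dim_\kk(\cB/\rad\cB)$. If $\fl_n(L_A)\subseteq\fl_n(L_B)$, then $\fl(L_A)\subseteq\fl(L_B)$.
\end{thm}

\begin{proof}
Suppose $\fl(L_A)\not\subseteq\fl(L_B)$. By Theorem \ref{t:main} the ideal $\cN_{A,B}$ is not nilpotent. Lemma \ref{l:nil} then provides $f\in\px_+$ and $0\ne v\in\kk^d$ with $f(A)v=v$ and $f(B)\in\rad\cB$.

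Let $\cS=\cB/\rad\cB$, and let $\one$ be its identity (with $\one=0$ if $\cS=0$). Make $\kk^d\oplus\cS$ a $\px$-module by letting $x_i$ act as $A_i$ on $\kk^d$ and as left multiplication by $B_i+\rad\cB$ on $\cS$. For the nonzero vector $m=(v,\one)$ we have
\begin{equation}\label{e:m}
hm=\big(h(A)v,\ h(B)+\rad\cB\big)\qquad\text{for all }h\in\px_+.
\end{equation}
In particular $fm=(v,0)$.

Let $W$ be a maximal suffix-closed set for which the vectors $wm$, $w\in W$, are linearly independent. Then $|W|\le d+\dim\cS\le n$. For $w\in W$ the set $W\cup\{x_iw\}$ is again suffix-closed, so $x_iwm$ lies in the span of these vectors. This span is therefore a submodule containing $m$.

Write $f=\sum_ix_if_i$ with $f_i\in\px$, expand $f_im=\sum_{w\in W}\alpha_{iw}wm$, and set
$$h=\sum_{i=1}^g\sum_{w\in W}\alpha_{iw}\,x_iw.$$
Then $hm=fm=(v,0)$. By \eqref{e:m}, $h(A)$ has the eigenvalue $1$ while $h(B)$ is nilpotent. Lemma \ref{l:comp} gives a tuple $X$ of size $|W|$ in $\fl(L_A)\setminus\fl(L_B)$. Padding it with a zero block yields $X\oplus0\in\fl_n(L_A)\setminus\fl_n(L_B)$.
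\end{proof}

Theorem \ref{t:B} follows because $\dim\cB\le e^2$. The case $B=0$ gives a test for joint nilpotency.

\begin{cor}\label{c:nil}
If $L_A$ has size $d$ and $\fl_d(L_A)=\emptyset$, then $\cA$ is nilpotent.
\end{cor}

\begin{proof}
Take $B=0$. Then $\fl(L_A)\subseteq\fl(L_B)$ by Theorem \ref{t:bound}, so $\cN_{A,B}=\cA$ is nilpotent by Theorem \ref{t:main}.
\end{proof}

For comparison, the proof of \cite[Theorem 4.2]{KV} reaches this conclusion with matrices of size of order $d^{3/2}$ when the field is algebraically closed or real closed, and of order $d^4$ otherwise. Without assumptions on the field, the size $d$ in Corollary \ref{c:nil} cannot be lowered.

\begin{exa}
Let $\kk=\Q$ and $g=1$, and let $A\in M_d(\Q)$ have characteristic polynomial $t^d-2$. If $L_A(X)$ is singular, then $X$ has an eigenvalue $\mu$ with $\mu^d=\frac12$. Such a number has degree $d$ over $\Q$. Hence $\fl_n(L_A)=\emptyset$ for all $n<d$, although $A$ is not nilpotent.
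\end{exa}

\begin{thebibliography}{DKMV23}

\bibitem[BR11]{BR}
J. Berstel, C. Reutenauer:
{\it Noncommutative rational series with applications},
Encyclopedia of Mathematics and its Applications 137, Cambridge University Press, 2011.

\bibitem[Bre14]{Bre}
M. Bre\v{s}ar:
{\it Introduction to noncommutative algebra},
Universitext, Springer, 2014.

\bibitem[Chr97]{Chr}
E. Christensen:
{\it On invertibility preserving linear maps, simultaneous triangularization and Property L},
arXiv:funct-an/9702017.

\bibitem[Coh06]{Coh}
P. M. Cohn:
{\it Free ideal rings and localization in general rings},
New Mathematical Monographs 3, Cambridge University Press, 2006.

\bibitem[DKMV23]{DKMV}
H. Derksen, I. Klep, V. Makam, J. Vol\v{c}i\v{c}:
{\it Ranks of linear matrix pencils separate simultaneous similarity orbits},
Adv. Math. 415 (2023); arXiv:2109.09418.

\bibitem[HT05]{HT}
U. Haagerup, S. Thorbj\o rnsen:
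{\it A new application of random matrices: $\operatorname{Ext}(C^*_{\rm red}(F_2))$ is not a group},
Ann. of Math. 162 (2005) 711--775.

\bibitem[HKV18]{HKV1}
J. W. Helton, I. Klep, J. Vol\v{c}i\v{c}:
{\it Geometry of free loci and factorization of noncommutative polynomials},
Adv. Math. 331 (2018) 589--626.

\bibitem[HKV22]{HKV2}
J. W. Helton, I. Klep, J. Vol\v{c}i\v{c}:
{\it Factorization of noncommutative polynomials and Nullstellens\"atze for the free algebra},
Int. Math. Res. Not. (2022) 343--372; arXiv:1907.04328.

\bibitem[Hig40]{Hig}
G. Higman:
{\it The units of group-rings},
Proc. London Math. Soc. 46 (1940) 231--248.

\bibitem[Jac45]{Jac}
N. Jacobson:
{\it The radical and semi-simplicity for arbitrary rings},
Amer. J. Math. 67 (1945) 300--320.

\bibitem[KV17]{KV}
I. Klep, J. Vol\v{c}i\v{c}:
{\it Free loci of matrix pencils and domains of noncommutative rational functions},
Comment. Math. Helv. 92 (2017) 105--130; arXiv:1512.02648, with an appendix by C. Procesi and \v{S}. \v{S}penko.

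\bibitem[Per42]{Per}
S. Perlis:
{\it A characterization of the radical of an algebra},
Bull. Amer. Math. Soc. 48 (1942) 128--132.

\bibitem[Pro76]{Pro}
C. Procesi:
{\it The invariant theory of $n\times n$ matrices},
Adv. Math. 19 (1976) 306--381.

\bibitem[Vol24]{Vol}
J. Vol\v{c}i\v{c}:
{\it Linear matrix pencils and noncommutative convexity},
arXiv:2407.08450.

\end{thebibliography}

\end{document}
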